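\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[1]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\DPP}{\mathrm{DPP}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\title[A triply-refined enumeration]{On the triply-refined enumeration of
alternating sign matrices and descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We define a statistic on descending plane partitions (DPPs), computed in one pass through the columns, which corresponds to the position of the~1 in the first column of an alternating sign matrix (ASM). We prove that the numbers of generalized inversions and of $-1$'s in an $n\times n$ ASM, together with the positions of the 1's in its first row, last row and first column, have the same joint distribution as five explicit statistics on DPPs with parts at most~$n$. This extends the three- and four-statistic theorems of Behrend, Di Francesco and Zinn-Justin, and settles the adjacent-boundary and triply-refined cases of a problem recorded by Behrend. The case of all four boundaries is left open. Both generating functions are expressed as the same sum of determinants, using the Izergin--Korepin formula for ASMs, and for DPPs a variant of the Lindstr\"om--Gessel--Viennot theorem in which a path can change type on touching its neighbour.
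\end{abstract}
\maketitle

\section{Preliminaries}
Mills, Robbins and Rumsey~\cite[Conj.~3]{MRR} conjectured that three statistics on alternating sign matrices (ASMs) have the same joint distribution as three statistics on descending plane partitions (DPPs). For an ASM, these are the number of inversions, the number of $-1$'s and the position of the~1 in the first row. Behrend, Di Francesco and Zinn-Justin proved the conjecture in~\cite{BDZ1}, and in~\cite{BDZ2} they added the position of the~1 in the last row.

The first and last columns of an ASM give two more statistics, and Behrend~\cite{Beh} determined the ASM generating function for all six. He pointed out~\cite[Sec.~3]{Beh} that no further DPP statistics were known which would reproduce the generating function for two adjacent boundaries, for three boundaries or for four. The purpose of this paper is to supply the statistic needed in the first two of these cases.

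A column is harder to treat than a row for the following reason. When the Izergin--Korepin determinant is rewritten in terms of the lattice paths of a DPP, a parameter attached to a column brings with it an extra factor, called $q$ below, which has terms of both signs and has to be divided out. We extract this factor at the first path which takes a certain downward step. What remains is a determinant involving two types of path, to which the usual cancellation of intersecting paths does not apply. However, two paths must touch before they can intersect, and at that moment a column operation gives them the same type. Following these changes of type produces a walk through the DPP, and the new statistic is read off at the end of the walk.

The paper is organized as follows. The objects and statistics are defined in Sections~\ref{defin} and~\ref{stat}, and the main result is stated and compared with earlier work in Section~\ref{main}. Section~\ref{proof} contains the proof. Some consequences, and the case which is not settled here, are discussed in Section~\ref{discuss}.

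\subsection{Definitions}\label{defin}
This subsection fixes the notation for ASMs, DPPs and lattice paths.

Let $\ASM(n)$ be the set of $n\times n$ matrices with entries in $\{0,1,-1\}$ such that, in every row and column, the nonzero entries alternate in sign and sum to~1.

A DPP with $t\ge0$ rows, of lengths $\lambda_1,\ldots,\lambda_t$, is an array of positive integers $D_{kj}$, its parts, indexed by $1\le k\le t$ and $k\le j<\lambda_k+k$, such that:
\begin{itemize}
\item Rows decrease weakly and columns decrease strictly.
\item $D_{11}>\lambda_1\ge D_{22}>\lambda_2\ge\ldots\ge D_{tt}>\lambda_t$.
\end{itemize}
Let $\DPP(n)$ be the set of DPPs with no part larger than $n$. For $D\in\DPP(n)$, put $\lambda_0=n$ and $\lambda_{t+1}=0$, regard row $t+1$ as empty, and put $D_{kj}=0$ for $j\ge\lambda_k+k$.

A path will consist of unit steps to the right and downward, with no rightward step at height~0. For $1\le k\le t+1$, let $P_k$ be the path from $(0,\lambda_{k-1})$ to $(\lambda_k,0)$ whose rightward steps have the parts of row $k$ as their heights. This gives a bijection from $\DPP(n)$ to the families of pairwise vertex-disjoint paths with such endpoints, where $n=\lambda_0>\ldots>\lambda_{t+1}=0$ is arbitrary. (These are the paths of~\cite[Sec.~2.2]{BDZ1}, raised by one unit and given a final downward step.)

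We also use the \emph{shifted} paths and entries
\[\bar P_k=P_k+(k,k),\qquad C_{kj}=D_{kj}+k.\]
A part $D_{kj}$ gives a step of $\bar P_k$ from abscissa $j$ to $j+1$ at height $C_{kj}$. Shifted paths may share vertices and edges, but $\bar P_{k+1}$ stays weakly below and to the left of $\bar P_k$.

\subsection{Statistics and generating functions}\label{stat}
In this subsection, the four known pairs of statistics are recalled and a fifth pair is introduced.

For $A\in\ASM(n)$, let
\begin{align*}
\nu(A)&=\textstyle\sum_{i<i',\;j'\le j}A_{ij}\,A_{i'j'},\\
\mu(A)&=\text{number of entries $-1$},\\
\rho_1(A)&=\text{number of 0's before the 1 in the first row},\\
\rho_2(A)&=\text{number of 0's after the 1 in the last row},\\
\rho_3(A)&=\text{number of 0's above the 1 in the first column},
\intertext{and for $D\in\DPP(n)$, let}
\nu(D)&=\text{number of parts with $D_{kj}>j-k$},\\
\mu(D)&=\text{number of parts with $D_{kj}\le j-k$},\\
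\rho_1(D)&=\text{number of parts equal to $n$},\\
\rho_2(D)&=\text{number of parts equal to $n-1$, plus number of rows of length $n-1$}.
\end{align*}

The new statistic $\rho_3(D)$ is $0$ if $\rho_1(D)=0$. Suppose that $\rho_1(D)\ge1$. Call $D$ \emph{tight} if $\lambda_1=n-1$ and row~2 has $\rho_1(D)-1$ parts equal to $n-1$, which is the most it can have. Then proceed as follows.
\begin{itemize}
\item \textit{Choose a row.} If $D$ is tight, put $i=1$ and $L=H_0=n$. Otherwise, let $i\ge1$ be least such that row $i+1$ has no part equal to $\min(\lambda_i,n-i-1)$, and put $L=\lambda_i+i$ and $H_0=\min(L,n-1)$.
\item \textit{Scan the columns.} Start with $H=H_0$. For $j=i+1,\ldots,L-1$ in turn, replace $H$ by the largest of $C_{1j},\ldots,C_{i+1,j}$ which does not exceed $H$, if there is one.
\item \textit{Count.} With the final value of $H$, put
\begin{equation}\label{rho3}
\rho_3(D)=i+\bigl|\{b\in\mathbb Z\mid i+1<b\le H,\ \ C_{kL}<b\le C_{k,L-1}\text{ for some }k\le i\}\bigr|.
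\end{equation}
\end{itemize}
Note that $i\le t$ and $i+1\le H_0\le L\le n$, since the unique DPP with $n-1$ rows is tight. As an example, take $n=8$ and
\[D=\begin{array}{ccccccc}8&8&7&6&6&4&3\\&6&6&5&3&1\\&&4&4&1\end{array},\qquad
C=\begin{array}{ccccccc}9&9&8&7&7&5&4\\&8&8&7&5&3&2\\&&7&7&4&3&3\end{array}.\]
This DPP is not tight, row~2 contains a~6 and row~3 contains no~5, so $i=2$ and $L=H_0=7$. Columns $3,4,5,6$ give $H=7,7,7,5$. Only $b=5$ is counted in~\eqref{rho3}, and $\rho_3(D)=3$.

The definition has a simple meaning in terms of paths. Given $1\le i\le t$ and $L=\lambda_i+i$, let $v$ be a point of abscissa at most $L$ and height at least $i+1$. The \emph{walk from $v$} steps to the right whenever some shifted path does so from its current position, or its height is $i+1$, and steps down otherwise. It stops on reaching abscissa $L$, say at height $H$. Let $N_i(D,v)$ be the number of unit edges between $(L,i+1)$ and $(L,H)$ which lie on at least one shifted path.

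\begin{lemma}\label{walk}
Let $\rho_1(D)\ge1$, take $i$ and $H_0$ as in the definition of $\rho_3(D)$, and let $v$ be the first vertex of $\bar P_{i+1}$ at height $H_0$. Then $\rho_3(D)=i+N_i(D,v)$.
\end{lemma}
\begin{proof}
If $L<n$, then $v=(i+1,L)$. If $L=n$, then $v=(i+1+a,H_0)$, where $a$ is the number of parts $n-i$ in row $i+1$, and the entries scanned in columns $j\le i+a$ all equal $n+1$ and leave $H$ unchanged. From $v$ onward, the walk stays weakly above $\bar P_{i+1}$, and so it passes from abscissa $j$ to $j+1$ at the height selected in column $j$. At abscissa $L$, a path $\bar P_k$ with $k\le i$ runs from height $C_{k,L-1}$ to height $C_{kL}$, and any edge used there by a later path is also used by $\bar P_i$.
\end{proof}

Now define
\[Z_\ASM(n,x,y,z_1,z_2,z_3)=\sum_{A\in\ASM(n)}x^{\nu(A)}y^{\mu(A)}z_1^{\rho_1(A)}z_2^{\rho_2(A)}z_3^{\rho_3(A)},\]
and define $Z_\DPP(n,x,y,z_1,z_2,z_3)$ by the same sum over $\DPP(n)$. For $n=3$, both equal
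\[1+xz_2+xz_1z_3+xyz_1z_2z_3+x^2z_1z_2^2z_3^2+x^2z_1^2z_2z_3+x^3z_1^2z_2^2z_3^2,\]
with the terms coming from the DPPs $\emptyset$, $2$, $3$, $3\,1$, $3\,2$, $3\,3$ and $\begin{smallmatrix}3&3\\&2\end{smallmatrix}$ in this order.

\subsection{The main result}\label{main}
This subsection contains the statement of the theorem and an account of related work.

\begin{theorem}\label{thm}
For every $n$, the quintuple $(\nu,\mu,\rho_1,\rho_2,\rho_3)$ has the same distribution on $\ASM(n)$ as on $\DPP(n)$. Equivalently,
\begin{equation}\label{maineq}
Z_\ASM(n,x,y,z_1,z_2,z_3)=Z_\DPP(n,x,y,z_1,z_2,z_3).
\end{equation}
\end{theorem}

The following cases of~\eqref{maineq} were known.
\begin{itemize}
\item \textit{All weights equal to $1$.} This follows from the product formulae of Andrews~\cite{And} and of Zeilberger~\cite{Zei} or Kuperberg~\cite{Kup}.
\item \textit{$z_2=z_3=1$.} This is the Mills, Robbins and Rumsey conjecture, proved in~\cite[Thm.~1]{BDZ1}.
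\item \textit{$z_3=1$.} This is~\cite[Thm.~1]{BDZ2}. It will be used below, for ASMs with a~1 at either end of the first column.
\end{itemize}
Other related work is as follows.
\begin{itemize}
\item \textit{ASMs alone.} Formulae for three and four boundaries were obtained by Ayyer and Romik~\cite{AR} for $x=y=1$, and by Behrend~\cite{Beh} in general.
\item \textit{Extended objects.} Fischer and Schreier-Aigner~\cite{FS} found $n+3$ pairs of equidistributed statistics on larger families, from which ASMs and DPPs are recovered by a signed enumeration. Theorem~\ref{thm} concerns ASMs and DPPs themselves.
\item \textit{Bijections.} Fischer and Konvalinka~\cite{FK} constructed a bijection between $\ASM(n)\times\DPP(n-1)$ and $\ASM(n-1)\times\DPP(n)$, and Fulmek~\cite{Ful} treated the statistics of~\cite{BDZ2} when $\mu=0$. A preprint of Schlosser~\cite{Sch} announces a bijection preserving the three statistics of~\cite{BDZ1}. Any bijection preserving the four known statistics would of course carry $\rho_3$ to some function on DPPs. The content of Theorem~\ref{thm} is that such a function can be read directly from the parts.
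\item \textit{Related constructions.} The scan resembles Willis's method for finding the right key of a tableau~\cite{Wil}. The definition of $\rho_3$ was suggested by the symmetries for contacts of lattice paths studied by Elizalde and Rubey~\cite{ER}, and by Carlitz's insertion procedure for the major index~\cite{Car}. Counting a shared edge only once is the weighting used for dual Grothendieck polynomials~\cite{LP}, for which determinant formulae appear in~\cite{AY,Kim}. None of these results is needed in the proof.
\end{itemize}

\section{The triply-refined enumeration}\label{proof}
In this section, Theorem~\ref{thm} is proved by writing the coefficients of $z_1^rz_2^s$ on the two sides of~\eqref{maineq} as the same sum of determinants. These coefficients are denoted $Z^{r,s}_\ASM$ and $Z^{r,s}_\DPP$, and $z_3$ is abbreviated to $z$. The case $n=1$ is trivial, so let $n\ge2$.

For $D\in\DPP(n)$, let $\beta$ be the number of parts in row~1 which are at least $n-1$. Let $\alpha$ be the number of parts $n-1$ in row~2 if $\lambda_1=n-1$, and let $\alpha=-1$ otherwise. Then
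\begin{equation}\label{ab}
-1\le\alpha<\rho_1(D)\le\beta\le n-1,\qquad\rho_1(D)+\rho_2(D)=\alpha+\beta+1.
\end{equation}

For both types of object, $\rho_1=0$ implies $\rho_3=0$, and $\rho_2=n-1$ implies $\rho_3=n-1$. Only the last statement for DPPs needs checking. In that case~\eqref{ab} gives $\beta=n-1$ and $\alpha=\rho_1-1$, so $D$ is tight, $H=n$ throughout the scan, and~\eqref{rho3} gives $n-1$. The known case $z_3=1$ of~\eqref{maineq} therefore shows that $Z^{r,s}_\ASM=Z^{r,s}_\DPP$ if $r=0$ or $s=n-1$. From now on,
\[1\le r\le n-1,\qquad0\le s\le n-2.\]

Since~\eqref{maineq} is a polynomial identity, it suffices to take generic $x,y\in\mathbb C$ and $z=1/(1-yu)$, with $u\ne0$ small. With $X$ an indeterminate, put
\[T=\frac{xX}{1-yX},\qquad F=1+T,\qquad E_j=F^j-X^j,\qquad\tau=xuz,\qquad q=1+\tau-u.\]
Thus $\tau$ and $q$ are the values of $T$ and $F-X$ at $X=u$, and $T-\tau=z(X-u)T/X$.

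We work in the $n$-dimensional algebra
\[R=\mathbb C[X]\big/\bigl(X^{n-1}(X-u)\bigr),\]
in which any rational function without a pole at $0$ or $u$ has an image. Let $\det(p_1,\ldots,p_n)$ be the determinant of $p_1,\ldots,p_n\in R$ with respect to the basis $1,X,\ldots,X^{n-1}$, and write
\[[p,p']=\det(E_1,\ldots,E_{n-2},p,p').\]

To a lattice point $(a,b)$ with $a,b\ge0$, attach
\[f(a,b)=\begin{cases}T^aF^{b-a},&a\le b,\\T^bX^{a-b},&a\ge b,\end{cases}\qquad
\begin{aligned}g(a,b)&=z(X-u)f(a,b)/X&&(a\ge1),\\d(a,b)&=(F-u)f(a,b-1)&&(a<b).\end{aligned}\]
Also put $f(-1,b)=-X^{b+1}$ and $d(-1,b)=-(X-u)X^b$. Note that $g(a,b)=0$ in $R$ for $a\ge n$. For $a\ge0$ and $b\ge1$, we have
\begin{align}
\label{step}f(a,b)&=\begin{cases}f(a,b-1)+f(a+1,b),&a<b,\\x\,f(a,b-1)+y\,f(a+1,b),&a\ge b,\end{cases}\\
\label{zstep}f(a,b)&=xz\,f(a,b-1)+y\,g(a+1,b)\qquad(a\ge b),\\
\label{touch}g(a,b)&=f(a,b)-\tau f(a-1,b-1)\qquad(a\ge1).
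\end{align}
Indeed, if $a\ge b$, then $xf(a,b-1)$, $f(a+1,b)$ and $g(a+1,b)$ are $f(a,b)$ multiplied by $1-yX$, $X$ and $z(X-u)$ respectively, while $f(a-1,b-1)=f(a,b)/T$ for all $a,b\ge1$. For $a\ge1$, \eqref{step} also holds with $g$ in place of $f$.

Finally, define
\begin{equation}\label{M}
M^{r,s}=\chi_{s\ge r}\,\bigl[f(r-1,n-2),f(s,n-2)\bigr]
+\frac1q\sum_{\alpha=-1}^{\min(r-2,s-1)}\bigl[d(\alpha,n-2),g(\beta,\beta')\bigr],
\end{equation}
where $\beta=r+s-1-\alpha$, $\beta'=\max(\beta,n-2)$, and $\chi_{s\ge r}$ is $1$ if $s\ge r$ and $0$ otherwise.

\begin{proposition}\label{ASMprop}
$Z^{r,s}_\ASM=M^{r,s}$.
\end{proposition}

\begin{proposition}\label{pathprop}
Let $n=\lambda_0>\ldots>\lambda_{t+1}=0$, $1\le i\le t$ and $L=\lambda_i+i$, and let either $m=i+1$ or $m=i=1$. Let $Q_1,\ldots,Q_{t+1}$ be pairwise disjoint paths, where $Q_k$ runs from $(0,\lambda_{k-1})$ to $v_k=(a_k,b_k)$ and $a_k\le b_k$. Assume that:
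\begin{itemize}
\item[(i)] For $k\ne k'$, no vertex of $Q_k$ other than $v_k$ can be reached by a path from $v_{k'}$.
\item[(ii)] $i+1\le b_m+m\le L$.
\item[(iii)] If $k<m$, then $a_k>a_{k'}$ for all $k'\ge m$, and every vertex $(a,b)\ne v_k$ of $Q_k$ has $b+k>b_m+m$.
\end{itemize}
Put $p_{\lambda_{k-1}}=g(v_k)$ for $k<m$ and $p_{\lambda_{k-1}}=f(v_k)$ for $k\ge m$. For the remaining $j\in\{1,\ldots,n\}$, put $p_j=-X^j$ if $j<\lambda_i$ and $p_j=-(X-u)X^{j-1}$ if $j>\lambda_i$. Then
\[\det(p_1,\ldots,p_n)=\sum_Dx^{\nu(D)}\,y^{\mu(D)}\,z^{\,i+N_i(D,\,v_m+(m,m))},\]
summed over those $D\in\DPP(n)$ with row lengths $\lambda_1,\ldots,\lambda_t$ for which each $P_k$ begins with $Q_k$.
\end{proposition}

\begin{proposition}\label{DPPprop}
$Z^{r,s}_\DPP=M^{r,s}$.
\end{proposition}

Theorem~\ref{thm} is a consequence of Propositions~\ref{ASMprop} and~\ref{DPPprop}, and Proposition~\ref{pathprop} is the main tool for the latter. The three proofs occupy the next three subsections.

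\subsection{Proof of Proposition~\ref{ASMprop}}
In this subsection, $M^{r,s}$ is extracted from the Izergin--Korepin determinant. Let
\begin{gather*}
\wa(u,w)=1-uw,\qquad\wb(u,w)=1-yu-w-(x-y)uw,\\
\wc(u,w)=\bigl(1+(x-y-1)u+yu^2\bigr)\bigl(y+(x-y-1)w+w^2\bigr).
\end{gather*}
Attach a parameter $w_i$ to row $i$ and $u_j$ to column $j$, and weight the entries of $A\in\ASM(n)$ as follows, with the functions for $A_{ij}$ evaluated at $(u_j,w_i)$. An entry $1$ has weight~$1$, and an entry $-1$ has weight $\wc$. An entry $0$ has weight $x\wa$ if the sum of the entries to its left and the sum of those above it are both~0, weight $\wa$ if both are~1, and weight $\wb$ otherwise. Each of the first two kinds of zero occurs $\nu(A)$ times~\cite[Sec.~2.1]{BDZ1}.

Let $\mathcal Z$ be the sum over $A$ of the product of the weights. The Izergin--Korepin formula~\cite{Ize,Kor} takes the form
\begin{equation}\label{IK}
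\mathcal Z=\frac{\prod_{i,j}\wa(u_j,w_i)\,\wb(u_j,w_i)}{\prod_{i<j}(u_j-u_i)(w_j-w_i)}\,
\det_{1\le i,j\le n}\left(\frac1{\wa(u_j,w_i)\,\wb(u_j,w_i)}\right).
\end{equation}
To confirm this form, let $\gamma_1,\gamma_2$ be the roots of $\gamma^2-(1+x-y)\gamma+x$, and put $\eta_k=1-\gamma_k$, $\kappa^2=\gamma_2/\gamma_1$ and $\xi^2=\frac{(1-\eta_2u)(\eta_1-w)}{(1-\eta_1u)(\eta_2-w)}$. Then $\sqrt x\,\wa$, $\wb$ and $\sqrt\wc$ are the standard six-vertex weights $\xi-\xi^{-1}$, $\kappa\xi-(\kappa\xi)^{-1}$ and $\kappa-\kappa^{-1}$, all multiplied by the same product of a function of $u$ and a function of $w$. As each row and column has one more $1$ than $-1$, the Yang--Baxter equation shows that $\mathcal Z$ is symmetric in the $u_j$. Both sides of~\eqref{IK} are polynomials of degree less than $n$ in $w_1$, and at $w_1=1/u_1$ both reduce to $\prod_{j>1}\wb(u_j,w_1)\wb(u_1,w_j)$ times their counterparts of order $n-1$. So~\eqref{IK} follows by induction.

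Now give the first column the parameter $u$, give the first and last rows the parameters $\omega_1=1-1/z_1$ and $\omega_2=1-1/z_2$, and let all other parameters tend to~0. Write
\[\wa_k=\wa(u,\omega_k)=1-u+u/z_k,\qquad\wb_k=\wb(u,\omega_k)=(1+\tau-\tau z_k)/(zz_k).\]
Away from the two left corners, $\wa=1$, and $\wb$ is $1/z_1$ in the first row, $1/z_2$ in the last row, $1/z$ in the first column and $1$ elsewhere. Every $-1$ has weight $y$. Separating the ASMs with a~1 in a left corner gives
\begin{equation}\label{left}
\frac{z_1^{n-1}(z_2z)^{n-2}}{\wa_1\wb_2}\,\mathcal Z
=\sum_{r=1}^{n-1}\sum_{s=0}^{n-2}Z^{r,s}_\ASM\,z_1^rz_2^s+\frac{Y_1}{\wa_1}+\frac{z_2^{n-2}\,Y_2}{\wb_2},
\end{equation}
where $Y_k$ is independent of $z_k$. We shall expand in Laurent series for $|z_2|<|z_1|$, with both near~1. Since $u$ is small, $1/\wa_1$ contains no positive power of $z_1$, and $1/\wb_2$ contains only positive powers of $z_2$. Hence the coefficient of $z_1^rz_2^s$ in~\eqref{left} is $Z^{r,s}_\ASM$.

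We turn to the right side of~\eqref{IK}. By polynomial interpolation, $\det(p_i(u_j))/\prod_{i<j}(u_j-u_i)$ tends to the determinant $\det(p_1,\ldots,p_n)$ in $R$. Also,
\[\frac1{\wa(X,w)\,\wb(X,w)}=\frac1{(1-yX)(F-X)}\sum_{j\ge1}w^{j-1}E_j,\]
and multiplication by the factor in front of the sum has determinant $z/q$ on $R$. The $n-2$ row parameters which tend to~0 produce $E_1,\ldots,E_{n-2}$. Modulo these, the rational function given by the sum equals $\omega_k^{n-2}z_k\,e(z_k)$ at $w=\omega_k$, where
\begin{gather*}
e(\zeta)=\frac{F^{n-1}}{F-\zeta T}-\frac{X^{n-1}}{X+\zeta(1-X)}=\sum_{j\in\mathbb Z}e_j\,\zeta^j,\\
e_j=T^jF^{n-2-j}\quad(j\ge0),\qquad e_j=(X-1)^jX^{n-2-j}\quad(j<0).
\end{gather*}
The series converges in $R$ for $|\zeta|$ near~1. Therefore
\[\mathcal Z=(z_1z_2)^{1-n}z^{2-n}\,\wa_1\wb_1\wa_2\wb_2\cdot\frac zq\cdot\frac{z_1z_2\,[e(z_2),e(z_1)]}{\omega_1-\omega_2},\]
and the left side of~\eqref{left} is
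\[\frac{z_1z_2}{q\,(z_1-z_2)}\,\bigl[(1-u+u/z_2)\,e(z_2),\,(1+\tau-\tau z_1)\,e(z_1)\bigr].\]
With $e'_j=(1-u)e_j+ue_{j+1}$, $e''_j=(1+\tau)e_j-\tau e_{j-1}$ and $\beta=r+s-1-\alpha$, this gives
\begin{equation}\label{coeff}
q\,Z^{r,s}_\ASM=\sum_{\alpha\le s-1}[e'_\alpha,e''_\beta].
\end{equation}

Here $\beta\ge1$, so $e''_\beta=(T-\tau)T^{\beta-1}F^{n-2-\beta}$. This equals $g(\beta,\beta')$, because $(T-\tau)T^{n-1}=0$ in $R$. For $0\le\alpha\le n-3$, we have $e'_\alpha=d(\alpha,n-2)$. For $\alpha<0$, we have $e'_\alpha\equiv(X-u)(X-1)^\alpha X^{n-3-\alpha}$ modulo $E_{n-2}$, and in $R$ this is $d(-1,n-2)$ if $\alpha=-1$ and $0$ otherwise. So the terms of~\eqref{coeff} with $\alpha\le r-2$ give the sum in~\eqref{M}.

Further terms occur only if $s\ge r$, and have $r-1\le\alpha\le s-1$. By antisymmetry, the sums over this range of $[e_\alpha,e_{\beta-1}]$ and of $[e_{\alpha+1},e_\beta]$ vanish, while those of $[e_\alpha,e_\beta]$ and $[e_{\alpha+1},e_{\beta-1}]$ are $[e_{r-1},e_s]$ and $-[e_{r-1},e_s]$. These terms thus contribute
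\[\bigl((1-u)(1+\tau)+u\tau\bigr)[e_{r-1},e_s]=q\,[f(r-1,n-2),f(s,n-2)],\]
and Proposition~\ref{ASMprop} follows.

\subsection{Proof of Proposition~\ref{pathprop}}
In this subsection, the determinant is expanded by letting all of the paths grow simultaneously, one step at a time.

\subsubsection*{Configurations}
The \emph{time} of a vertex $(a,b)$ is $a-b$. It increases by~1 with each step and is unaffected by shifting. A \emph{$\theta$-configuration} is a family of pairwise disjoint paths obtained by continuing each $Q_k$ until it reaches time $\theta$ or height~0. If $v_k$ has time greater than $\theta$, then path $k$ is just $Q_k$, and is said to be \emph{waiting}. No path is waiting when $\theta\ge0$. The weight of a configuration is the product of the coefficients $1$, $x$ and $y$ which~\eqref{step} assigns to its steps. The steps of the $Q_k$ all have weight~1.

Disjoint paths cannot pass each other, so at any given time the shifted abscissa of path $k$ decreases weakly with $k$. A \emph{block} is a maximal set of paths whose last vertices have time $\theta$ and are of the form $(a,b),(a-1,b-1),(a-2,b-2),\ldots$. The indices in a block are consecutive, and the shifted last vertices coincide. The member of largest index is called \emph{innermost}.

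Let $\Lambda$ be the half-line $\{(L,b)\mid b\le L\}$. Certain paths will be called \emph{live}, according to these rules:
\begin{itemize}
\item At the outset, the live paths are those with $k\ge m$.
\item A path becomes live when it is in a block with a live path.
\item A path ceases to be live when its shifted copy leaves $\Lambda$ by a rightward step.
\end{itemize}
The third rule has no effect up to time~0. So for $\theta\le0$ the live paths are those with $k\ge k_0$, for some $k_0\le m$ which decreases weakly with $\theta$. If $k\le m$ and path $k$ is live and not waiting, then
\begin{equation}\label{height}
\text{the shifted last vertex of path $k$ has height at most }b_m+m,
\end{equation}
since this holds for $k=m$, heights never increase, and the members of a block have the same shifted height. By~(ii), all live paths have shifted abscissa at most $L$ at time~0. For $\theta\ge0$, the live paths are therefore those with $k\ge k_0$ whose shifted abscissa is at most $L$, where $k_0$ may continue to decrease. In particular, if a newly formed block has a live member, then its innermost member is live.

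\subsubsection*{The expansion}
To each path of a configuration attach a vector, namely $f$ of its last vertex if it is live and $g$ of its last vertex if not. Let $\Delta$ be $\det(p_1,\ldots,p_n)$ with each $p_{\lambda_{k-1}}$ replaced by the vector of path $k$. Let $\epsilon$ be the number of edges of $\Lambda$ which have been traversed by the shifted copy of a live path. We claim that, for every $\theta$,
\begin{equation}\label{expand}
\det(p_1,\ldots,p_n)=\sum_{\theta\text{-configurations}}(\text{weight})\;z^\epsilon\,\Delta.
\end{equation}
This is trivial for $\theta<-n$. The inductive step rests on the following consequence of~\eqref{touch}.
\begin{itemize}
\item[$(*)$] If some paths end at $(a,b),(a+1,b+1),\ldots,(a+l,b+l)$ and the first of these has the vector $f$, then any of the others can be switched between $f$ and $g$ without changing the determinant.
\end{itemize}

To pass from $\theta$ to $\theta+1$, consider each block, omitting any member which has reached height~0. Unless the block is live with its shifted last vertex on $\Lambda$, expand all of its vectors by~\eqref{step}. In the exceptional case, use $(*)$ to give every member but the innermost the vector~$g$, expand these by~\eqref{step}, and expand the innermost by~\eqref{zstep}. Each resulting term adds one step to each of the paths concerned.

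We check that terms with an intersection vanish. If two new steps end at the same vertex, then they come from one block, and the path of larger index has stepped to the right. The two vectors are then equal, in the exceptional case as well.

By~(i), the only other possibility is that a path $k$ steps onto the last vertex $v_{k'}$ of a waiting path, in which case $\theta<0$. The two vectors are again equal, unless exactly one of the paths is live. If path $k'$ is live and path $k$ is not, then $k<m\le k'$, and the step is impossible since $a_k>a_{k'}$. If path $k$ is live and path $k'$ is not, then $k'<m$ and $k'<k$. In this case $a_{k'}>0$, so $Q_{k'}$ has a vertex preceding $v_{k'}$, and this is diagonally adjacent to the vertex of path $k$ at time $\theta$. It follows that $k=k'+1\le m$ and that the two vertices have the same shifted height, contrary to~(iii) and~\eqref{height}.

In a surviving term, some inner members of each block step down and the rest step to the right. An exceptional block contributes a single factor $z$ if any member steps down. Those members which step down can be returned to $f$ by $(*)$, and those which step to the right have the vector $g$, as required. A last application of $(*)$ gives the vector $f$ to the paths which become live in the new blocks. This proves~\eqref{expand}.

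\subsubsection*{The final determinants}
Take $\theta\ge n$. A path which has reached abscissa $n$ is not live and has vector~0. So in each remaining term, path $k$ ends at a point $(\lambda'_k,0)$, with $n>\lambda'_1>\ldots>\lambda'_{t+1}$. Its vector is $X^{\lambda'_k}$ if it is live and $z(X-u)X^{\lambda'_k-1}$ if not. We show that $\Delta\ne0$ forces $\lambda'_k=\lambda_k$ for all $k$. Write $h=\lambda_i$.

If $\lambda'_{i+1}\ge h$, then paths $1,\ldots,i+1$ end at shifted abscissa greater than $L$ and are not live. Their vectors, and the $n-h-i$ other $p_j$ with $j>h$, all lie in the span of the $n-h$ polynomials
\begin{equation}\label{basis}
(X-u)X^{j-1},\qquad h\le j\le n-1,
\end{equation}
so $\Delta=0$. Hence $\lambda'_{i+1}<h$, and all paths $k>i$ are live. Up to sign, the first $h$ arguments of $\Delta$ are then monomials of degree less than $h$. They must be distinct, which gives $\lambda'_k=\lambda_k$ for $k>i$.

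We may now work modulo polynomials of degree less than $h$, so $\lambda'_i\ge h$. The live paths among $1,\ldots,i$, if any, thus end on $\Lambda$ after shifting, and their vectors are consecutive powers $X^h,X^{h+1},\ldots$. Replacing each such $X^j$ by $(X-u)X^{j-1}$ is a unitriangular operation. The last $n-h$ arguments of $\Delta$ are then multiples of the polynomials~\eqref{basis}. These too must be distinct, which gives $\lambda'_k=\lambda_k$ for $k\le i$.

The surviving configurations are thus exactly the path families of the DPPs $D$ in the statement. For such a family, the arguments of $\Delta$ in positions $\lambda_k+1,\ldots,\lambda_{k-1}$ have degrees $\lambda_k+1,\ldots,\lambda_{k-1}-1,\lambda_k$. The sign of this cycle cancels the minus signs in the $p_j$, so $\Delta=z^\delta$, where $\delta$ is the number of paths which are not live at their ends. Each $P_k$ meets the diagonal at one point $(a,a)$, where $a$ is the contribution of row $k$ to $\nu(D)$. After this point it has $a$ downward steps, and one rightward step for each part of row $k$ counted by $\mu(D)$. So the weight is $x^{\nu(D)}y^{\mu(D)}$.

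\subsubsection*{The power of $z$}
It remains to prove that $\epsilon+\delta=i+N$, where $N=N_i(D,v_m+(m,m))$. By~(iii), the walk from $v_m+(m,m)$ can meet $\bar P_k$, for $k<m$, only when path $k$ is no longer waiting. If any shifted path through a vertex steps to the right, then so does the one of least index. Hence the walk follows the shifted live path of least index, until it reaches $\Lambda$ or that path ends.

Suppose that path $i$ never becomes live. Then no shifted live path meets $\Lambda$, since it would there be in a block with path $i$. The walk follows $\bar P_{i+1}$ down to height $i+1$, so $N=\epsilon=0$ and $\delta=i$.

Otherwise, the walk reaches $\Lambda$ on the shifted live path of least index, at a height $H\ge i+1$, and all shifted paths of smaller index are by then to the right of $\Lambda$. So $\epsilon$ counts the edges of $\Lambda$ below height $H$ which lie on some shifted path, and $N$ of these are above height $i+1$. Let $l\le i$ be least such that $\bar P_l$ ends on $\Lambda$. Then $\delta=l-1$. Since $C_{l,L-1}\ge C_{i,L-1}\ge i+1$, the path $\bar P_l$ covers the $i+1-l$ edges of $\Lambda$ between heights $i+1$ and $l$. No lower edge is used, since $C_{kL}\ge C_{l-1,L}\ge l$ for $k<l$. Hence $\epsilon+\delta=N+(i+1-l)+(l-1)=N+i$, which completes the proof.

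\subsection{Proof of Proposition~\ref{DPPprop}}
In this subsection, each determinant in~\eqref{M} is expanded into determinants of the kind evaluated in Proposition~\ref{pathprop}.

By~\eqref{ab}, the DPPs with $\rho_1=r$ and $\rho_2=s$ fall into classes indexed by $-1\le\alpha<\min(r,s)$, with $\beta=r+s-1-\alpha$, and the tight ones are those with $\alpha=r-1$. These classes correspond to the terms of~\eqref{M}. If $\beta\ge n$, then the class is empty and the term is zero, so assume that $\beta<n$.

Throughout a class, $P_1$ begins with the path $Q_1$ from $(0,n)$ through $(r,n)$, $(r,n-1)$ and $(\beta,n-1)$ to $v_1=(\beta,\beta')$. If $\alpha\ge0$, then $P_2$ runs from $(0,n-1)$ to $(\alpha,n-1)$ and then steps down. In what follows, argument $j$ of a determinant records either the known initial segment of the path which starts at $(0,j)$, or the absence of such a path.

For the tight class, expand each $E_j$ in $[f(r-1,n-2),f(s,n-2)]$ as
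\begin{equation}\label{plain}
E_j=f(0,j)-X^j,
\end{equation}
where the two terms record whether or not a path starts at $(0,j)$. The resulting determinants have the form of Proposition~\ref{pathprop}, with $m=i=1$.

Now let $\alpha\le r-2$. For $0\le a<j$, \eqref{step} and~\eqref{touch} give
\begin{gather}
\label{E1}E_j-f(a,j)=\sum_{a'=-1}^{a-1}f(a',j-1),\qquad
E_j-uE_{j-1}-d(a,j)=\sum_{a'=-1}^{a-1}d(a',j-1),\\
\label{E2}d(a,j)=f(a,j)-uf(a,j-1)=g(a+1,j)+q\,f(a,j-1).
\end{gather}
It follows that, for determinants whose first $j-1$ arguments are $E_1,\ldots,E_{j-1}$,
\begin{multline}\label{rule1}
\det(\ldots,E_j,d(a,j),\ldots)=\sum_{a'=-1}^{a-1}\det(\ldots,d(a',j-1),g(a+1,j),\ldots)\\
+q\sum_{a'=-1}^{a-1}\det(\ldots,f(a',j-1),f(a,j-1),\ldots).
\end{multline}
To see this, replace $E_j$ by $E_j-uE_{j-1}-d(a,j)$, noting that $E_0=0$, and split argument $j+1$ by~\eqref{E2}. In the term containing $f(a,j-1)$, argument $j$ can then be changed to $E_j-f(a,j)$.

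Starting from $[d(\alpha,n-2),g(\beta,\beta')]$, with $j=n-2$ and $a=\alpha$, we expand in two stages. Each term is followed until it acquires the factor $q$.

\begin{itemize}
\item \textit{First stage.} While $a\ge0$, apply~\eqref{rule1}. Here argument $j+1$ belongs to $P_k$ with $k=n-j$, which starts at $(0,j+1)$ and has just made its first downward step, to $(a,j)$. In the first sum its next step is to the right, so that row $k$ has a part $n-k$, and in the second its next step is downward. A value $a'\ge0$ records that $P_{k+1}$ starts at $(0,j)$ and first steps down at abscissa $a'$, which is necessarily less than $a$. The value $a'=-1$ records that no path starts at $(0,j)$. For the terms of the first sum, continue with $(a',j-1)$ in place of $(a,j)$.
\item \textit{Second stage.} Once $a=-1$, treat $E_j,E_{j-1},\ldots$ in turn, replacing $E_l$ by
\[E_l-uE_{l-1}=-(X-u)X^{l-1}+g(1,l)+q\,f(0,l-1).\]
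The three terms record that no path starts at $(0,l)$, that one starts there with a rightward step, and that one starts there with a downward step.
\end{itemize}

A term which never acquires the factor $q$ is zero, since all $n$ of its arguments vanish at $X=u$. In any other term, let $P_{i+1}$ be the path whose downward step produced $q$, and expand the remaining $E_j$ by~\eqref{plain}. This gives $q$ times determinants of the form in Proposition~\ref{pathprop}, with $m=i+1$ and with the recorded segments as the $Q_k$. Every DPP of the class agrees with the records of exactly one of them.

We verify the hypotheses of Proposition~\ref{pathprop}, for all of the classes. By construction, $a_k\le b_k$, and both $a_k$ and $b_k$ decrease weakly with $k$. Each vertex of $Q_k$ other than $v_k$ lies strictly to the left of $v_{k-1}$ and strictly above $v_{k+1}$, whenever these exist. This gives~(i). In the tight class, or if $q$ arose in the first stage, $L=n$ and $b_m+m=n-1\ge i+1$. If $q$ arose in the second stage, $b_m+m=L<n$. This gives~(ii).

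For~(iii), let $k<m$. If $q$ arose in the first stage, then $a_k>a_m$ because $\alpha<\beta$ and $a'<a$ in~\eqref{rule1}, and otherwise $a_k\ge1$ and $a_m=0$. The shifted vertices of $Q_k$, other than the last, have height at least $n$ if $k=1$ or $Q_k$ comes from the first stage. If $Q_k$ comes from the second stage, the only such vertex has height $\lambda_{k-1}+k>L$. So~(iii) holds. Finally, the $Q_k$ are disjoint, except that two of the $v_k$ may coincide. Their vectors are then equal by~(iii), so the determinant vanishes, and no DPP agrees with the records.

It remains to identify the exponent of $z$. When row $k+1$ is tested in the first stage, $\lambda_k=n-k$ and the test is for a part $n-k-1$. When it is tested in the second stage, $\lambda_k<n-k$ and the test is for a part $\lambda_k$. So, outside the tight class, $i$ is the index in the definition of $\rho_3$, and $v_m+(m,m)$ is the vertex $v$ of Lemma~\ref{walk}. In the tight class, $v=(r+1,n)$ lies on $\bar P_1$, and the walk from $v$ follows $\bar P_1$ through $v_1+(1,1)$. In both cases, Lemma~\ref{walk} shows that the exponent in Proposition~\ref{pathprop} is $\rho_3(D)$. Summing over the classes gives Proposition~\ref{DPPprop}, and with it Theorem~\ref{thm}.

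\section{Discussion}\label{discuss}
We end with some consequences of Theorem~\ref{thm}, and a description of what it leaves open.

\subsection{Two adjacent boundaries}
If $\rho_2$ is not required, a simpler statistic suffices. Define $\rho'_3(D)$ in the same way as $\rho_3(D)$, but with no special rule for tight DPPs, with $i\ge1$ least such that $D_{i+1,i+1}<\lambda_i$, and with $H_0=L=\lambda_i+i$.

\begin{corollary*}
The distribution of $(\nu,\mu,\rho_1,\rho'_3)$ on $\DPP(n)$ equals that of $(\nu,\mu,\rho_1,\rho_3)$ on $\ASM(n)$.
\end{corollary*}
\begin{proof}
Set $z_2=0$ in Theorem~\ref{thm} for order $n+1$. The ASMs which remain are those of order $n$ with a~1 adjoined in the bottom right corner. The DPPs which remain are those of order $n$ with each part $n$ changed to $n+1$, as in~\cite[Sec.~2.2]{BDZ2}. Such a DPP is not tight and has $\lambda_k+k\le n$ for $1\le k\le t$, so $i$ and $H_0$ are as in the definition of $\rho'_3$. The changed entries of $C$ exceed $H_0$ both before and after the change, and so affect neither the scan nor the count.
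\end{proof}

Transposition of ASMs preserves $\nu$ and $\mu$ and interchanges $\rho_1$ and $\rho_3$. Hence, among DPPs with given $\nu$ and $\mu$, the joint distribution of $\rho_1$ and $\rho_3$ is symmetric, as is that of $\rho_1$ and $\rho'_3$. This is an enumerative trace of one of the ASM symmetries whose counterparts for DPPs were noted to be missing in~\cite[Sec.~4.3]{BDZ1}.

\subsection{Remaining questions}
Any three sides of a square can be rotated onto the three used here, so Theorem~\ref{thm} gives a DPP interpretation of every ASM generating function involving $\nu$, $\mu$ and at most three boundary statistics. The complete result would also include the last column, by means of a sixth statistic defined directly on DPPs. This has not been obtained.

The present argument does not extend as it stands. A second column parameter, with associated value $\tau'$, replaces~\eqref{touch} by
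\[f(a,b)-(\tau+\tau')f(a-1,b-1)+\tau\tau'f(a-2,b-2).\]
A single live neighbour removes the middle term but not the last, so $(*)$ fails and terms of both signs remain.

It would also be of interest to have an explicit involution on $\DPP(n)$ which preserves $\nu$ and $\mu$ and interchanges $\rho_1$ and $\rho'_3$.

\end{document}
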